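\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{The range and the distribution of the non-hitting index,\\ and the sizes of Kakeya sets in affine planes}
\author{Claude}
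\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-hitting index of a polynomial over $\Fq$ is the number of affine lines missing its graph. Li and Pott showed that it lies between $q-1$ and $q(q-1)/2$, and described a few values next to these bounds. In this paper, we study the whole range. We show that every integer between $8q^{3/2}$ and $q^2/2-11q^{3/2}$ occurs, and that the number of missing values has order exactly $q^{3/2}$. Moreover, we determine how the $q^q$ polynomials are spread over this range: the number with non-hitting index close to $xq^2$ is $q^{(\beta(x)+o(1))q}$, for an explicit function $\beta$. This follows from a structure theorem valid in all finite projective planes. The intersection distribution of any set of $O(q)$ points is nearly the convolution of a Poisson distribution with the intersection distribution of a subset, taken from a fixed family of only $q^{o(q)}$ sets. For a prime $p$, we also prove that a $(p+1)$-set in $PG(2,p)$ missing fewer than $2p^2/9$ lines has more than two thirds of its points on a line. The constant $2/9$ is best possible. As an application, we determine almost all sizes of Kakeya sets in $AG(2,q)$, and the logarithmic asymptotics of the number of Kakeya sets of each density.
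\end{abstract}

\section{The non-hitting index between its two bounds}\label{sec-1}

Li and Pott \cite{LP} introduced the non-hitting index to measure where a polynomial lies between the linear and the quadratic ones. Their work raises two basic questions. Which values does the index take, and how much does a given value tell about the polynomial? In this section, we recall the definitions and state our answers. Polynomials over $\Fq$ always have degree at most $q-1$ and are identified with functions.

\begin{definition}
Let $D$ be a point set in a projective plane of order $q$, let $v=q^2+q+1$, and let $f$ be a polynomial over $\Fq$.
\begin{itemize}
\item[(1)] We write $u_i(D)$ for the number of lines with exactly $i$ points in $D$, and $\pi(D)$ for the probability distribution on $\N=\{0,1,\dots\}$ given by $\pi_i(D)=u_i(D)/v$. The non-hitting index of $D$ is $u_0(D)$, and its degree is the largest $i$ with $u_i(D)>0$.
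\item[(2)] Let $G_f=\{\langle(x,f(x),1)\rangle \mid x\in\Fq\}$ and $S_f=G_f\cup\{\langle(0,1,0)\rangle\}$. We write $v_i(f)$ for the number of non-vertical affine lines with exactly $i$ points in $G_f$. The non-hitting index of $f$ is $v_0(f)=u_0(S_f)=u_0(G_f)-1$.
\item[(3)] The non-hitting spectrum $\Spec(q)$ is the set of non-hitting indices of the $(q+1)$-sets in $PG(2,q)$.
\end{itemize}
\end{definition}

We have $\Spec(q)\subseteq[0,q(q-1)/2]$. A bounded number of values at the two ends, and the indices of several special families, were found in \cite{HKP,KLP,LP}. The related question on the sizes of Kakeya sets was settled by computer for $q\le9$ \cite{DM}. The following result, which combines Theorem~\ref{thm-spec} and Proposition~\ref{prop-gaps}, determines almost all of the spectrum.

\begin{result}\label{res-spec}
For every prime power $q$, each integer $N$ with $8q^{3/2}\le N\le q^2/2-11q^{3/2}$ is the non-hitting index of a polynomial over $\Fq$. Moreover, $|\Spec(q)|=q^2/2-\Theta(q^{3/2})$.
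\end{result}

To answer the second question, we count the polynomials with a given index. Put
$$
F_-(b)=be^{-b},\qquad F_+(b)=\frac{1+b^2}{2}\,e^{-b}\qquad(0\le b\le1).
$$
Then $F_-$ increases strictly from $0$ to $1/e$, and $F_+$ decreases strictly from $1/2$ to $1/e$. Define
\begin{equation}\label{eqn-beta}
\beta(x)=\begin{cases}F_-^{-1}(x)&\mbox{if $0\le x\le 1/e$,}\\ F_+^{-1}(x)&\mbox{if $1/e\le x\le1/2$.}\end{cases}
\end{equation}
Our main result follows from Theorem~\ref{thm-count}.

\begin{result}\label{res-count}
Uniformly for $0\le N\le q(q-1)/2$, the number of polynomials $f$ over $\Fq$ with $|v_0(f)-N|\le q$ is
$$
q^{(\beta(N/q^2)+o(1))q}\qquad(q\to\infty).
$$
\end{result}

Over prime fields, an index in the lowest four ninths of the range forces a definite structure. This is contained in Corollary~\ref{cor-prime} and Example~\ref{exam-sharp}.

\begin{result}\label{res-prime}
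Let $p$ be a prime. A $(p+1)$-set $S$ in $PG(2,p)$ with $u_0(S)<2p^2/9$ has more than $2p/3+1$ collinear points, and the constant $2/9$ is best possible. In particular, $v_0(f)\ge2p^2/9$ for every polynomial $f$ over $\Fp$ with $2\le\deg f\le 2p/3+1$.
\end{result}

\begin{remark}
\quad
\begin{itemize}
\item[(1)] Result~\ref{res-count} says that the approximate value $v_0(f)\approx xq^2$ carries as much information as $(1-\beta(x))q$ values of $f$. The count refers to a window of length $2q$. We do not prove it for each single value of $N$.
\item[(2)] The general lower bound on $v_0(f)$ in {\rm\cite[Section 3]{LP}} has order $p^2/(\deg f)^2+p$. Result~\ref{res-prime} gives the correct order $p^2$ throughout the stated range of degrees.
\end{itemize}
\end{remark}

The paper is organized as follows. First, Section~\ref{sec-2} gives the structure theorem for intersection distributions, from which we derive Result~\ref{res-count} in Section~\ref{sec-3}. Second, Section~\ref{sec-4} treats the spectrum, and Section~\ref{sec-5} treats planes of prime order. Third, Section~\ref{sec-6} applies these results to Kakeya sets. Finally, Section~\ref{sec-7} discusses earlier work and open problems. The two technical proofs are in Appendices~\ref{sec-A} and \ref{sec-B}.

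\section{Splitting a point set into a core and a Poisson part}\label{sec-2}

In this section, the plane need not be Desarguesian. We write $\Poi(b)$ for the Poisson distribution with mean $b$, $*$ for convolution, and $\|\cdot\|$ for the $\ell^1$-norm. Adding $bq$ random points to a set $A$ turns $\pi(A)$ into approximately $\pi(A)*\Poi(b)$. The next theorem shows that every set looks as if it had been obtained in this way from one of few sets $A$. For comparison, there are $q^{(1+o(1))q}$ sets of $q$ points.

\begin{theorem}\label{thm-core}
Let $\lambda\ge1$ and $0<\eta<1$, and let $q$ be sufficiently large in terms of $\lambda$ and $\eta$. Every projective plane of order $q$ has a family $\cC$ of at most $q^{\eta q}$ point sets with the following property. Each point set $S$ with $|S|\le\lambda q$ has a subset $A\in\cC$ such that
$$
\big\|\pi(S)-\pi(A)*\Poi(|S\setminus A|/q)\big\|\le\eta.
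$$
\end{theorem}

We call such a set $A$ a core of $S$. It will be built from the points at which $S$ looks different from its average.

\begin{definition}
Let $A\subseteq S$ and $B=S\setminus A$.
\begin{itemize}
\item[(1)] Let $\mu(i,j)$ be the proportion of all lines which contain exactly $i$ points of $A$ and $j$ points of $B$.
\item[(2)] For $P\in B$, let $\mu_P(i,j)$ be the proportion of the lines through $P$ which contain exactly $i$ points of $A$ and $j$ points of $B\setminus\{P\}$.
\item[(3)] For $\gamma>0$, the set of irregular points is $D_\gamma(S,A)=\{P\in B\mid \|\mu_P-\mu\|\ge\gamma\}$.
\end{itemize}
\end{definition}

If there are few irregular points, then $B$ behaves like a random set.

\begin{lemma}\label{lem-poisson}
If $|S|\le\lambda q$ and $|D_\gamma(S,A)|\le\gamma q$, then
$$\|\pi(S)-\pi(A)*\Poi(|B|/q)\|\le2(\lambda+2)\gamma+2\lambda/v.$$
\end{lemma}
\begin{proof}
We may assume $B\ne\emptyset$. Put $b=|B|(q+1)/v$. Counting incident point-line pairs gives $(j+1)\mu(i,j+1)=\frac{q+1}{v}\sum_{P\in B}\mu_P(i,j)$. Since $(q+1)/v\le1/q$, we get
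\begin{equation}\label{eqn-stein}
\sum_{i,j}|(j+1)\mu(i,j+1)-b\mu(i,j)|\le\frac1q\sum_{P\in B}\|\mu_P-\mu\|\le(\lambda+2)\gamma.
\end{equation}
For each $U\subseteq\N$, there is a function $g:\N\to[-1,1]$ with $bg(j+1)-jg(j)=1_U(j)-\Poi(b)(U)$ for all $j$ \cite[Lemma 1.1.1]{BHJ}. Given $T\subseteq\N$, let $g_i$ be this function for $U=\{j\mid i+j\in T\}$. Then
\begin{align*}
\pi(S)(T)-(\pi(A)*\Poi(b))(T)&=\sum_{i,j}\mu(i,j)\big(bg_i(j+1)-jg_i(j)\big)\\
&=\sum_{i,j}g_i(j+1)\big(b\mu(i,j)-(j+1)\mu(i,j+1)\big).
\end{align*}
By \eqref{eqn-stein}, $\|\pi(S)-\pi(A)*\Poi(b)\|\le2(\lambda+2)\gamma$. Finally, $\|\Poi(b)-\Poi(|B|/q)\|\le2(|B|/q-b)\le2\lambda/v$.
\end{proof}

Next, we need to bound the number of possible sets of irregular points. The only geometric input is the following standard variance estimate. For a point set $Y$, let $\varphi(Y)$ be the proportion of all lines which miss $Y$, and let $\varphi_P(Y)$ be the same proportion among the lines through $P$.

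\begin{lemma}\label{lem-var}
For every $Y$ and $\delta>0$, the set $X_\delta(Y)=\{P\mid |\varphi_P(Y)-\varphi(Y)|>\delta\}$ has at most $q/(4\delta^2)$ points.
\end{lemma}
\begin{proof}
Suppose $m$ lines miss $Y$, of which $m_P$ pass through $P$. Then $\sum_Pm_P=m(q+1)$ and $\sum_Pm_P(m_P-1)=m(m-1)$. Hence $\sum_P(m_P-m(q+1)/v)^2=qm(1-m/v)\le qv/4$. Dividing by $(q+1)^2$ gives $\sum_P(\varphi_P(Y)-\varphi(Y))^2\le q/4$.
\end{proof}

The key step is the next lemma, proved in Appendix~\ref{sec-appendixA}. The idea is that the irregularity of a point can be detected from a sample of $S$ of arbitrarily small positive density, because generating functions are analytic.

\begin{lemma}\label{lem-few}
Let $\lambda\ge1$ and $0<\gamma,\varepsilon<1$, and let $q$ be sufficiently large. As $(S,A)$ ranges over all pairs with $A\subseteq S$ and $|S|\le\lambda q$, at most $q^{5\lambda\varepsilon q}$ different sets $D_\gamma(S,A)$ occur.
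\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-core}]
Put $\gamma=\eta/(4\lambda+8)$ and $\varepsilon=\eta\gamma/(5\lambda^2)$. Let $\cC$ consist of all unions of at most $\lambda/\gamma$ of the sets in Lemma~\ref{lem-few}. The empty set is one of those sets, so $|\cC|\le q^{\eta q}$. Given $S$, start with $A=\emptyset$. As long as $|D_\gamma(S,A)|>\gamma q$, replace $A$ by $A\cup D_\gamma(S,A)$. The process stops after at most $\lambda/\gamma$ steps, at a set $A\in\cC$ to which Lemma~\ref{lem-poisson} applies.
\end{proof}

\section{Counting polynomials by their non-hitting indices}\label{sec-3}

For a point set $A$, define
$$
\sigma(A)=\sum_{i\ge2}(i-1)u_i(A),\qquad \tau(A)=\sum_{i\ge3}\binom{i-1}{2}u_i(A).
$$
Counting pairs of points and incidences gives
\begin{equation}\label{eqn-standard}
\sigma(A)+\tau(A)=\binom{|A|}{2},\qquad u_0(A)=v-|A|(q+1)+\sigma(A).
\end{equation}
Thus, if $|A|=(1-b)q$ with $0\le b\le1$, then
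\begin{equation}\label{eqn-bonf}
\pi_0(A)=b+\frac{\sigma(A)}{q^2}+O(1/q)=\frac{1+b^2}{2}-\frac{\tau(A)}{q^2}+O(1/q).
\end{equation}
A collinear set has $\sigma(A)=O(q)$, and an arc has $\tau(A)=0$.

We shall often use that changing one value of $f$ changes $v_0(f)$ by at most $q$. We also use McDiarmid's inequality \cite{McD}: if a function of $n$ independent variables changes by at most $c$ when one variable is changed, then it deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/(nc^2))$.

\begin{theorem}\label{thm-count}
Let $0\le N\le q(q-1)/2$ and $x=N/q^2$, and let $w=w(q)$ satisfy $q\le w=o(q^2)$. Uniformly in $N$, the number of polynomials $f$ over $\Fq$ with $|v_0(f)-N|\le w$ is $q^{(\beta(x)+o(1))q}$.
\end{theorem}
\begin{proof}
We first prove the upper bound. Apply Theorem~\ref{thm-core} with $\lambda=1$ and with $\eta=\eta(q)$ tending to $0$ sufficiently slowly. Suppose $|v_0(f)-N|\le w$, and let $A$ be a core of $G_f$, of size $(1-b)q$. Comparing the masses at $0$ gives
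\begin{equation}\label{eqn-mass}
x=\pi_0(A)e^{-b}+o(1).
\end{equation}
By \eqref{eqn-bonf}, we have $F_-(b)-o(1)\le x\le F_+(b)+o(1)$. The inverses of $F_-$ and $F_+$ are uniformly continuous, so $b\le\beta(x)+o(1)$. There are at most $q^{\eta q}$ choices of $A$, and each lies in the graphs of $q^{bq}$ polynomials. This gives the upper bound.

For the lower bound, note that at least one $f$ always exists. Indeed, we can change the zero polynomial into the squaring map one value at a time. The index then moves from $q-1$ to $q(q-1)/2$ in steps of size at most $q$.

Now fix $\varepsilon>0$. We may suppose that $b=\beta(x)-\varepsilon$ is positive. There is $c>0$, depending only on $\varepsilon$, with $F_-(b)+c\le x\le F_+(b)-c$. Fix $Y\subseteq\Fq$ of size $\lfloor bq\rfloor$, and choose a function $Y\to\Fq$ uniformly at random. Extend it to $f_-$ by the values $0$, and to $f_+$ by the values $z^2$, at the elements $z\notin Y$. A non-vertical line misses the random part of the graph with probability $(1-1/q)^{|Y|}=e^{-b}+o(1)$. The other part is collinear for $f_-$ and an arc for $f_+$. By \eqref{eqn-bonf}, the mean of $v_0(f_\pm)$ is $(F_\pm(b)+o(1))q^2$.

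McDiarmid's inequality shows that $v_0(f_-)<N<v_0(f_+)$ for at least half of the $q^{|Y|}$ choices, when $q$ is large. For each such choice, change $f_-$ into $f_+$ one value at a time outside $Y$. Some intermediate $f$ has $|v_0(f)-N|\le q$, and different choices give different $f$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

The proof also describes a typical polynomial with a given index.

\begin{proposition}\label{prop-typical}
Fix $0<x<1/2$. For all but a proportion $o(1)$ of the polynomials with $|v_0(f)-xq^2|\le q$, the graph $G_f$ contains a set $A$ of $(1-\beta(x)+o(1))q$ points such that
\begin{itemize}
\item[(1)] $\sigma(A)=o(q^2)$, if $x\le1/e$;
\item[(2)] $\tau(A)=o(q^2)$, if $x\ge1/e$.
\end{itemize}
\end{proposition}
\begin{proof}
In the proof of the upper bound above, the cores with $b\le\beta(x)-2\eta$ account for at most $q^{(\beta(x)-\eta)q}$ polynomials. This is a negligible proportion if $\eta\to0$ sufficiently slowly. All other cores have $b=\beta(x)+o(1)$, and the claim follows from \eqref{eqn-beta}, \eqref{eqn-bonf} and \eqref{eqn-mass}.
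\end{proof}

\begin{remark}
The whole intersection distribution can be much more informative than the non-hitting index. Fix $i\ge1$ and $c>0$. If $G_f$ has a core of size $(1-b)q$, then $\pi_i(G_f)\ge\pi_0(G_f)b^i/i!-o(1)$. Hence only $q^{o(q)}$ polynomials satisfy $v_0(f)\ge cq^2$ and $v_i(f)=o(q^2)$. For instance, the cubing map has $v_0=q^2/3+O(q)$ {\rm\cite{KLP}} and $v_4=0$. So $q^{o(q)}$ polynomials have approximately its intersection distribution, whereas $q^{(0.619\ldots+o(1))q}$ have approximately its non-hitting index.
\end{remark}

\section{The non-hitting spectrum}\label{sec-4}

The intermediate value argument of Section~\ref{sec-3} reaches every $N$ up to an error of $q$. To remove this error, we use graphs contained in the union of a line and a conic, on which collinearity is governed by a cyclic group. For the application to Kakeya sets, we also keep track of the number $v_0^*(f)$ of non-vertical lines of nonzero slope which miss $G_f$. It too changes by at most $q$ when one value of $f$ is changed.

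Let $n=q-1$, and let $\zeta$ be a primitive element of $\Fq$. The equation $x/(x-1)=\zeta^{\iota(x)}$ defines a bijection $\iota:\Fq\setminus\{0,1\}\to\Z_n\setminus\{0\}$. For $J\subseteq\Z_n\setminus\{0\}$, put
$$
f_J(x)=\begin{cases}x(x-1)&\mbox{if $x\in\iota^{-1}(J)$,}\\0&\mbox{otherwise.}\end{cases}
$$
Let $T(J)$ be the number of $2$-subsets of $J$ whose sum lies in $J$, and $T_0(J)$ the number of those whose sum is $0$.

\begin{lemma}\label{lem-fJ}
If $|J|=j$, then $v_0^*(f_J)=j(q-j)+T(J)$ and $v_0(f_J)=v_0^*(f_J)+q-1-j+T_0(J)$.
\end{lemma}
\begin{proof}
Exactly $j(q-1)$ lines of nonzero slope miss the points of the graph on the axis $y=0$. They are those crossing the axis in $\iota^{-1}(J)$. Each of the $j$ other points of the graph lies on $j-1$ of these lines, and no three of those points are collinear.

The chord of the parabola with abscissae $x,x'\notin\{0,1\}$ has slope $x+x'-1$. This slope vanishes if and only if $\iota(x)+\iota(x')=0$. Otherwise the chord crosses the axis at $z=xx'/(x+x'-1)$. Since $z/(z-1)=xx'/((x-1)(x'-1))$, we have $\iota(z)=\iota(x)+\iota(x')$. Inclusion-exclusion now gives $v_0^*(f_J)=j(q-1)-j(j-1)+T(J)$. In the same way, $q-1-j+T_0(J)$ horizontal lines miss the graph.
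\end{proof}

\begin{theorem}\label{thm-spec}
Let $N$ be an integer with $8q^{3/2}\le N\le q^2/2-11q^{3/2}$. Then there are polynomials $f$ and $g$ over $\Fq$ with $v_0(f)=v_0^*(g)=N$.
\end{theorem}
\begin{proof}
The interval is empty unless $\sqrt q\ge38$, which we assume. Let $h$ be the least positive even integer with $h^2\ge2q$. Then $h<\sqrt{2q}+2$ and $12h+1\le n$. We use the sets $J=B_b\cup E$, where
$$
B_b=\{-1,\dots,-b\},\quad 4h\le b\le n-8h-1,\qquad E\subseteq\{2h+1,\dots,4h\},\quad|E|=h.
$$
Note that $B_b$ is disjoint from $\{0,\dots,8h\}$. There are three kinds of $2$-subsets of $J$.
\begin{itemize}
\item[(a)] Two elements of $E$ have a sum in $\{4h+1,\dots,8h\}$, which is neither $0$ nor in $J$.
\item[(b)] Let $y\in E$ and $1\le a\le b$. The sum $y-a$ lies in $B_b$ for $b-y$ values of $a$, and is $0$ for one value. Over all $y$ and $a$, it lies in $E$ exactly $\binom h2$ times.
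\item[(c)] Let $1\le a<a'\le b$. Whether $-a-a'$ lies in $B_b\cup\{0\}$ does not depend on $E$. It equals a given $y\in E$ if and only if $a+a'=n-y$ as integers. Since $n-y>b$, there are $\max\{0,b-\lfloor(n-y)/2\rfloor\}$ such pairs.
\end{itemize}
Let $\Phi$ be either $v_0$ or $v_0^*$. By Lemma~\ref{lem-fJ}, there is a constant $c_b$, independent of $E$, such that
$$
\Phi(f_J)=c_b+\sum_{y\in E}\omega(y),\qquad \omega(y)=b-y+\max\{0,b-\lfloor(n-y)/2\rfloor\}.
$$
We have $\omega(y)-\omega(y+1)\in\{0,1\}$ and $\omega(y)-\omega(y+2)\ge1$.

Let $\Phi_b$ be the value of $\Phi(f_J)$ at $E=\{2h+1,\dots,3h\}$. Move $E$ to $\{3h+1,\dots,4h\}$, increasing one element by $1$ at each step. Each step decreases $\Phi(f_J)$ by $0$ or $1$, and the total decrease is at least $h^2/2\ge q$. So every integer in $[\Phi_b-q,\Phi_b]$ is a value of $\Phi$. Passing from $b$ to $b+1$ changes one value of $f_J$, hence $|\Phi_{b+1}-\Phi_b|\le q$. Therefore, every integer in $[\Phi_{4h},\Phi_{n-8h-1}]$ is a value of $\Phi$.

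For $b=4h$, the function $f_J$ differs from $0$ in $5h$ places. For $b=n-8h-1$, it differs from $x(x-1)$ in $7h$ places, and $\Phi(x(x-1))\ge q(q-1)/2-q$. Consequently,
$$
\Phi_{4h}\le(5h+1)q\le8q^{3/2},\qquad \Phi_{n-8h-1}\ge\frac{q^2}{2}-(7h+2)q\ge\frac{q^2}{2}-11q^{3/2}.\qedhere
$$
\end{proof}

The exponent $3/2$ cannot be lowered, even if all $(q+1)$-sets are allowed.

\begin{proposition}\label{prop-gaps}
Each element of $\Spec(q)$ which is at most $q^{3/2}/4$ lies in $[jq-q/4,jq]$ for some integer $j$. Hence at least $\frac3{16}q^{3/2}-O(q)$ integers in $[0,q(q-1)/2]$ are missing from $\Spec(q)$.
\end{proposition}
\begin{proof}
Let $S$ be a $(q+1)$-set of degree $k=q+1-j$. Exactly $jq$ lines miss $k$ collinear points of $S$, and each of the other $j$ points lies on $j$ of these lines. So $j(q-j)\le u_0(S)\le jq$. Moreover, $\sum_i(i-1)u_i(S)=q$ and $\sum_ii(i-1)u_i(S)=q(q+1)$, which give
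$$
-ku_0(S)\le\sum_{i}(i-1)(k-i)u_i(S)=-jq.
$$
Suppose $u_0(S)\le q^{3/2}/4$. If $j\ge q/2$, then $k\ge2\sqrt q$, so $u_0(S)\ge j(k-1)>q^{3/2}/4$, a contradiction. Hence $j<q/2$. Then $jq/2\le u_0(S)$, so $j^2\le q/4$, as required.
\end{proof}

\section{Small non-hitting indices in planes of prime order}\label{sec-5}

By \eqref{eqn-standard}, a lower bound on $u_0$ is the same as a lower bound on $\sigma$. The following bound is proved in Appendix~\ref{sec-appendixB}, using vector fields tangent to the dual lines.

\begin{theorem}\label{thm-prime}
Let $p$ be a prime, and let $D$ be an $n$-set of degree $k$ in $PG(2,p)$, where $2\le n\le3p$. Put $d=\min\{n-k,\lceil n/3\rceil\}$. Then $\sigma(D)\ge n-1+d(n-1-d)$. Equivalently,
$$
u_0(D)\ge(p-d)(p+1+d-n).
$$
\end{theorem}

\begin{example}\label{exam-sharp}
Let $H$ be a subgroup of $\Fp^*$ of order $m$. Take the $3m$ points $\langle(0,1,-a)\rangle$, $\langle(-b,0,1)\rangle$, $\langle(1,-c,0)\rangle$ with $a,b,c\in H$. Three points of different types are collinear if and only if $abc=1$. Adding two vertices of the coordinate triangle gives a set $D$ with $n=3m+2$, $k=m+2$ and $\sigma(D)=2m^2+5m+1$. So equality holds in Theorem~\ref{thm-prime}. If $p\equiv1\bmod3$ and $m=(p-1)/3$, then $D$ is a $(p+1)$-set of degree $(p+5)/3$ with $u_0(D)=2(p+2)(p-1)/9$.
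\end{example}

\begin{corollary}\label{cor-prime}
Let $p$ be a prime.
\begin{itemize}
\item[(1)] A $(p+1)$-set $S$ in $PG(2,p)$ with $u_0(S)<2p^2/9$ has degree greater than $2p/3+1$.
\item[(2)] A polynomial $f$ over $\Fp$ with $v_0(f)<2p^2/9$ agrees with a linear function at more than $2p/3+1$ elements.
\item[(3)] Fix $0<x<1/e$. For almost all polynomials over $\Fp$ with $|v_0(f)-xp^2|\le p$, the largest number of agreements with a linear function is $(1-\beta(x)+o(1))p$.
\end{itemize}
\end{corollary}
\begin{proof}
In (1), we have $d(p-d)\le u_0(S)<2p^2/9$ and $d\le\lceil(p+1)/3\rceil\le2p/3$. Hence $d<p/3$, and so $d=p+1-k$. Applying (1) to $S_f$ gives (2).

For (3), take the set $A$ in Proposition~\ref{prop-typical}(1). By Theorem~\ref{thm-prime}, all but $o(p)$ of its points are collinear. On the other hand, for fixed $\varepsilon>0$, at most $p^22^pp^{(\beta(x)-\varepsilon)p}$ polynomials have at least $(1-\beta(x)+\varepsilon)p$ agreements with a linear function. By Theorem~\ref{thm-count}, these are negligible.
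\end{proof}

\begin{remark}
A blocking set containing no line satisfies $n-k\ge p$. For such a set, Theorem~\ref{thm-prime} gives $n\ge3(p+1)/2$, which is the theorem of Blokhuis {\rm\cite{Blo}}. Thus Theorem~\ref{thm-prime} is a stability version of that theorem, with a bound attained in Example~\ref{exam-sharp}.
\end{remark}

\section{Application to the sizes of Kakeya sets}\label{sec-6}

As in \cite{BM,LP}, a Kakeya set in $AG(2,q)$ is a union of $q+1$ lines, one in each direction. It has at least $q(q+1)/2$ points. The three results of Section~\ref{sec-1} take the following form.

\begin{theorem}
\quad
\begin{itemize}
\item[(1)] Every integer in $[q^2/2+11q^{3/2},\,q^2-8q^{3/2}]$ is the size of a Kakeya set in $AG(2,q)$. The number of different sizes is $q^2/2-\Theta(q^{3/2})$.
\item[(2)] Fix $1/2<y<1$. The number of Kakeya sets whose size is within $3q$ of $yq^2$ is $q^{(\beta(1-y)+o(1))q}$.
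\item[(3)] If $p$ is prime and a Kakeya set in $AG(2,p)$ has more than $7p^2/9$ points, then more than $2p/3+1$ of its defining lines are concurrent.
\end{itemize}
\end{theorem}
\begin{proof}
A choice of one line in each direction corresponds to a polynomial $f$ and an element $c\in\Fq$, through
$$
K(f,c)=\{(a,f(x)-ax)\mid a,x\in\Fq\}\cup\{(c,b)\mid b\in\Fq\}.
$$
We have $0\le|K(f,c)|-(q^2-v_0(f))\le q$ and $|K(f,0)|=q^2-v_0^*(f)$. Moreover, the defining lines of a Kakeya set $K$ cover the line at infinity. So the $(q+1)$-set $Y$ dual to them satisfies $|K|=q^2-u_0(Y)$. Now (1) follows from Theorem~\ref{thm-spec} and Proposition~\ref{prop-gaps}, and (3) from Corollary~\ref{cor-prime}(1).

Theorem~\ref{thm-count} gives the count in (2) for the pairs $(f,c)$. It remains to show that only $q^{o(q)}$ pairs give the same set $K$. A line contained in $K$ is dual to a point $P$ with $\varphi_P(Y)=0$, whereas $\varphi(Y)=1-y+o(1)$. By Lemma~\ref{lem-var}, $K$ contains $O(q)$ lines. By the inequality of arithmetic and geometric means, there are $e^{O(q)}$ ways to choose one of them in each direction.
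\end{proof}

\section{Earlier work and open problems}\label{sec-7}

Results~\ref{res-count} and \ref{res-prime} address Open Problems 1 and 4 of \cite{LP}, which ask for characterizations by the non-hitting index and for better bounds on it. Huczynska, Klawuhn and Paterson \cite{HKP} found further values at the lower end of $\Spec(q)$, and showed that these values do not characterize the sets attaining them. Blokhuis and Mazzocca \cite{BM} determined the smallest Kakeya sets. The possible numbers of additive triples in a subset of a cyclic group of prime order, a problem close to that in Section~\ref{sec-4}, were studied in \cite{HMY}. Proposition~\ref{prop-gaps} is a standard counting argument.

Faber \cite{Fab} proved that a random Kakeya set has about $(1-1/e)q^2$ points. This corresponds to the maximum $\beta(1/e)=1$. Counting sets through a small sample is the idea of the container method, which goes back to Kleitman and Winston \cite{KW} and was applied to arcs in \cite{BR}. In our setting no configuration is forbidden, and the analyticity argument of Appendix~\ref{sec-appendixA} is what allows a small sample to be used. Lemma~\ref{lem-poisson} is an instance of the Stein--Chen method \cite{BHJ}.

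Sz\H{o}nyi and Weiner \cite{SW} proved a stability theorem for lines in $PG(2,p)$, by another method and with a smaller admissible number of external lines. Both ingredients of Appendix~\ref{sec-appendixB} are known over the complex numbers. They are an inequality of the type proved by du Plessis and Wall \cite{dPW}, and the bound on invariant lines coming from the inflection curve \cite{Per}; see also \cite{MSS}. We prove the versions needed in characteristic $p$. Polynomial vectors tangent to the dual arrangement of a blocking set are also used by Sziklai \cite{Szi}.

\medskip
\noindent{\bf Open Problem 1:} Prove Result~\ref{res-count} for each single value $N$ in the interval of Result~\ref{res-spec}.

\medskip
\noindent{\bf Open Problem 2:} For polynomials over $\Fp$, determine the best constant in place of $2/9$ in Corollary~\ref{cor-prime}(2). The monomial $x^{(p+1)/2}$ has index $(p^2+2p-3)/4$ \cite{LP}, so this constant is at most $1/4$.

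\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem-few}}\label{sec-A}\label{sec-appendixA}

Let $\mathcal M$ be the set of probability distributions $\nu$ on $\N^2$ with $\sum(i+j)\nu(i,j)\le\lambda$. It is closed in $\ell^1$ and has uniformly small tails, so it is compact. The means of $i+j$ under $\mu$ and $\mu_P$ are $|S|(q+1)/v$ and $(|S|-1)/(q+1)$. Hence $\mu,\mu_P\in\mathcal M$. For $\nu\in\mathcal M$, put
$$
\hat\nu(s,t)=\sum_{i,j}\nu(i,j)(1-s)^i(1-t)^j.
$$
If $\nu\ne\nu'$, then $\hat\nu-\hat\nu'$ is a nonzero analytic function on $(0,1)^2$, so it is nonzero somewhere in $(0,\varepsilon)^2$. The pairs with $\|\nu-\nu'\|\ge\gamma$ form a compact subset of $\mathcal M^2$, and $\hat\nu(s,t)$ is continuous in $\nu$. Therefore, there are a finite set $\Gamma\subset(0,\varepsilon)^2$ and a number $\delta>0$, depending only on $\lambda,\gamma,\varepsilon$, such that for $\nu,\nu'\in\mathcal M$,
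\begin{equation}\label{eqn-detect}
\|\nu-\nu'\|\ge\gamma\quad\Longrightarrow\quad|\hat\nu(s,t)-\hat\nu'(s,t)|>3\delta\ \mbox{ for some $(s,t)\in\Gamma$.}
\end{equation}

Now fix $(S,A)$. Give the points $P\in S$ independent labels $\xi_P$, uniform in $[0,1]$, and define
$$
Z=\{P\in S\mid\xi_P\le\varepsilon\},\qquad Z_{s,t}=\{P\in A\mid\xi_P\le s\}\cup\{P\in B\mid\xi_P\le t\}.
$$
For $(s,t)\in\Gamma$, we have $Z_{s,t}\subseteq Z$. The mean of $\varphi(Z_{s,t})$ is $\hat\mu(s,t)$, and for $P\in B$ the mean of $\varphi_P(Z_{s,t}\setminus\{P\})$ is $\hat\mu_P(s,t)$. Changing one label changes each of these variables by at most $1/q$. By McDiarmid's inequality, each deviates from its mean by more than $\delta$ with probability at most $2\exp(-2\delta^2q/\lambda)$. There are $O(q)$ such variables. By Markov's inequality, $|Z|\le2\lambda\varepsilon q$ with probability at least $1/2$.

So for large $q$ we can choose labels such that $|Z|\le2\lambda\varepsilon q$ and all these deviations are at most $\delta$. If $P\in D_\gamma(S,A)\setminus Z$, then \eqref{eqn-detect} gives $|\varphi_P(Z_{s,t})-\varphi(Z_{s,t})|>\delta$ for some $(s,t)\in\Gamma$. Hence
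\begin{equation}\label{eqn-container}
D_\gamma(S,A)\subseteq Z\cup\bigcup_{(s,t)\in\Gamma}X_\delta(Z_{s,t}).
\end{equation}

The right-hand side depends only on $Z$ and its subsets $Z_{s,t}$. There are at most $(v+1)^{2\lambda\varepsilon q}$ choices for $Z$, and then at most $2^{2\lambda\varepsilon q|\Gamma|}$ choices for these subsets. By Lemma~\ref{lem-var}, the right-hand side of \eqref{eqn-container} has at most $2\lambda\varepsilon q+|\Gamma|q/(4\delta^2)$ points, and thus $e^{O(q)}$ subsets. In total, there are at most $q^{4\lambda\varepsilon q}e^{O(q)}\le q^{5\lambda\varepsilon q}$ possibilities for $D_\gamma(S,A)$. \qed

\section{Proof of Theorem~\ref{thm-prime}}\label{sec-B}\label{sec-appendixB}

We work in the dual plane over $\overline{\mathbb F}_p$, with coordinates $X=(X_0,X_1,X_2)$ and tangent sheaf $\cT$. The points of $D$ give $n$ lines $L_1,\dots,L_n$, which we identify with linear forms. A vector field of degree $j\ge0$ is a section of $\cT(j-1)$. Equivalently, it is a triple $\theta$ of forms of degree $j$, modulo multiples of $X$. A line $L$ is invariant under $\theta$ if $L$ divides $L(\theta)$. Let $r$ be the least degree of a nonzero vector field under which all the $L_i$ are invariant.

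\begin{lemma}\label{lem-chi}
If $m=\min\{r,\lfloor(n-1)/2\rfloor\}$, then $\sigma(D)\ge n-1+m(n-1-m)$.
\end{lemma}
\begin{proof}
Let $\cE$ be the kernel of the map $\cT(-1)\to\bigoplus_i\cO_{L_i}$ given by $\theta\mapsto(L_i(\theta)|_{L_i})_i$. The target has no nonzero subsheaf of finite support, so $\cE$ is locally free of rank $2$. By definition, $r$ is the least integer with $H^0(\cE(r))\ne0$.

Consider a point on exactly $i\ge1$ of the lines, with affine coordinates $x,y$ centred at it. Near this point the map is graded. In degree $j$, it amounts to evaluating the binary form $xB-yA$, of degree $j+1$, in $i$ distinct directions, where $A\partial_x+B\partial_y$ is the local field. Its rank is therefore $\min\{j+2,i\}$, and the cokernel at this point has length $\sum_{j\ge0}\max\{0,i-j-2\}=\binom{i-1}{2}$. So the whole cokernel has length $\tau(D)$. Since $\chi(\cT(j-1))=(j+1)(j+3)$, we obtain $\det\cE=\cO(1-n)$ and
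\begin{equation}\label{eqn-chi}
\chi(\cE(m-1))=m(m+2-n)+\tau(D).
\end{equation}

We have $h^0(\cE(m-1))=0$. By Serre duality, $h^2(\cE(m-1))=h^0(\cE(n-3-m))$. We claim that the latter is at most $\binom{n-1-2m}{2}$. If $m<r$, then $m=\lfloor(n-1)/2\rfloor$, so $n-3-m<r$ and there are no nonzero sections. If $m=r$, let $\theta$ be a nonzero section of $\cE(r)$. By minimality, it has finitely many zeros as a section of this bundle. For a section $\theta'$ of $\cE(n-3-m)$, we have $\theta\wedge\theta'\in H^0(\cO(-2))=0$. Hence $\theta'=g\theta$ for a form $g$ of degree $n-3-2m$, and the claim follows.

Combining the claim with \eqref{eqn-standard} and \eqref{eqn-chi}, we get
$$
\sigma(D)=\binom n2-\tau(D)\ge\binom n2+m(m+2-n)-\binom{n-1-2m}{2}=n-1+m(n-1-m).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem-flex}
Let $\theta$ be a vector field of degree $s<p$ with finitely many zeros and more than $3s$ invariant lines. Then all its invariant lines are concurrent.
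\end{lemma}
\begin{proof}
Write $\theta=(\theta_0,\theta_1,\theta_2)$ and $\partial=\sum\theta_i\,\partial/\partial X_i$. If $L$ is invariant, then $L$ divides $L(X)$, $L(\partial X)$ and $L(\partial^2X)$. So it divides the form $I=\det(X,\partial X,\partial^2X)$, which has degree $3s$. Hence $I=0$.

In the chart $X=(x,y,1)$, the field is $\vartheta=A\partial_x+B\partial_y$, where $A=\theta_0-x\theta_2$ and $B=\theta_1-y\theta_2$. In this chart, $I=A\,\vartheta B-B\,\vartheta A$. We may assume $A\ne0$. Put $z=B/A$ and $\Delta=\partial_x+z\partial_y$, so that $I=0$ means $\Delta z=0$. For a new variable $T$ with $\Delta T=0$, consider
$$
R(T)=B(x+T,y+zT)-zA(x+T,y+zT)=\sum_iR_iT^i.
$$
Since $\Delta(x+T)=1$, $\Delta(y+zT)=z$ and $\Delta z=0$, we have $\Delta R=dR/dT$. That is, $(i+1)R_{i+1}=\Delta R_i$. As $R_0=0$, it follows that $R_i=0$ for all $i<p$. On the other hand, $R=\theta_1-z\theta_0-(y-zx)\theta_2$, with the $\theta_i$ evaluated at $(x+T,y+zT,1)$. So $R$ has degree at most $s<p$ in $T$, and thus $R=0$.

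Consequently, each affine point with $A\ne0$ lies on an invariant line, and there are infinitely many invariant lines. Two of them meet in a zero of $\theta$, so infinitely many pass through one zero $Q$. Then $\det(X,\theta,Q)$ vanishes on infinitely many lines, and hence identically. So $\theta$ is parallel to the constant field $Q$ at all points other than $Q$. An invariant line not through $Q$ would therefore consist of zeros of $\theta$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-prime}]
We first show that $r\ge d$. This is clear if $r\ge n/3$, so suppose $r<n/3$. Take a nonzero vector field of degree $r$ under which all the $L_i$ are invariant. Write it as $g\theta$, where $\theta$ has finitely many zeros and degree $s$, and $g$ is a form of degree $r-s$. Each $L_i$ not dividing $g$ is invariant under $\theta$. The number of these lines is at least $n-r+s>3s$, and $s\le r<n/3\le p$. By Lemma~\ref{lem-flex}, they are concurrent. So $k\ge n-r$, and again $r\ge d$.

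The function $m\mapsto m(n-1-m)$ on the integers increases up to $\lfloor(n-1)/2\rfloor$, where it attains its maximum. Hence Lemma~\ref{lem-chi} gives $\sigma(D)\ge n-1+d(n-1-d)$. By \eqref{eqn-standard}, this is equivalent to
$$
u_0(D)\ge p^2-(n-1)p+d(n-1-d)=(p-d)(p+1+d-n).\qedhere
$$
\end{proof}

\end{document}
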